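\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Set-up}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ini}{in}
\def\m{{\mathfrak m}}

\begin{document}

\title{A short proof of the Fouli--H\`a--Morey theorem on initially regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{regular sequence, initially regular sequence, depth, monomial ideal, initial ideal}
\subjclass[2020]{13C15, 13F20, 13P10, 05E40}

\begin{abstract}
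Fouli, H\`a and Morey showed that certain sums of variables, read off from the initial ideal of an ideal $I$ in a polynomial ring $R$, form an initially regular sequence on $R/I$, and hence bound the depth of $R/I$ from below. We give a short proof of their theorem that computes no Gr\"obner bases. The proof removes their restriction on the term orders. It also shows that the same sums form a regular sequence on $R/\ini(I)$, which was known under additional hypotheses.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The most direct way to bound the depth of a module from below is to exhibit a regular sequence on it. For a quotient $R/I$ of a polynomial ring this can be hard even when $I$ is a monomial ideal, because adjoining the first element of the sequence usually destroys the monomial structure. Fouli, H\`a and Morey \cite{FHM} avoid this obstacle by returning to a monomial ideal after each step.

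\begin{definition}[{\cite[Definition 2.1]{FHM}}]\label{ini reg}
Given a proper ideal $I\subset R$, term orders $>_1,\ldots,>_q$, and nonconstant polynomials $f_1,\ldots,f_q$, put
$$I_1=\ini_{>_1}(I)\qquad\text{and}\qquad I_i=\ini_{>_i}(I_{i-1},f_{i-1})\quad\text{for } 2\le i\le q.$$
The sequence $f_1,\ldots,f_q$ is \emph{initially regular} on $R/I$ if every $f_i$ is a non-zerodivisor on $R/I_i$.
\end{definition}

Their main theorem produces such sequences from the generators of $I_1$ alone. We prove it in the following stronger form.

\begin{theorem}\label{main}
Let $I$ be a proper ideal in a polynomial ring $R$ over a field, let $>_1$ be a term order, and put $J=\ini_{>_1}(I)$. Let $b_{i,j}$, for $1\le i\le q$ and $0\le j\le t_i$, be distinct variables. Assume that for every minimal monomial generator $M$ of $J$ and every $i$:
\begin{enumerate}[$(1)$]
\item $b_{i,j}^2\nmid M$ for all $j\ge 1$; and
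\item if $b_{i,0}\mid M$, then $b_{i,j}\mid M$ for some $j\ge 1$.
\end{enumerate}
Put $f_i=b_{i,0}+\cdots+b_{i,t_i}$. Then $f_1,\ldots,f_q$ is an initially regular sequence on $R/I$ with respect to $>_1$ and arbitrary term orders $>_2,\ldots,>_q$. It is also a regular sequence on $R/J$, and $\depth R/I\ge q$.
\end{theorem}

Initial regularity, for orders in which $b_{i,0}>_{i+1}b_{i,j}$ for $j\geq 1$, and the depth bound together make up \cite[Theorem 3.11]{FHM}. The proof given there has two parts. The first tracks a factorization property through the $S$-resultants and reductions of Buchberger's algorithm, in order to control the generators of $\ini(J,f_1)$ \cite[3.3--3.7]{FHM}. The second shows that $J:f_1$ is a monomial ideal, and then that it equals $J$ \cite[3.8--3.9]{FHM}.

Two later papers treat parts of Theorem~\ref{main}. Seyed Fakhari \cite[Proposition 2.1]{SF} gave a short inductive proof of the depth bound for homogeneous $I$. It rests on the depth lemma for short exact sequences and makes no assertion about $f_1,\ldots,f_q$. More recently, Fouli, H\`a and Morey \cite[Theorem 2.9]{FHM2} used associated primes to prove that $f_1,\ldots,f_q$ is regular on $R/J$ when these forms are \emph{separated}. This means that no minimal generator of $J$ is divisible by $b_{i,0}b_{i',j}$ with $i\ne i'$ and $j\ge1$. Theorem~\ref{main} shows that separation is not needed. To our knowledge, the original argument has so far been the only proof of the whole of \cite[Theorem 3.11]{FHM}.

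Our approach is to restate (1) and (2) without reference to generators, as invariance under a family of linear maps that pick out some terms of a polynomial and divide them by a variable. It is then nearly immediate that the condition survives adjoining a polynomial in the other variables and taking an initial ideal. Thus we never need to describe the generators of the ideals $I_i$. Some ingredients come from the earlier work. Splitting the variables into two groups underlies the factorable ideals of \cite{FHM}, and a term of highest degree in one variable is used to rule out cancellation in \cite[Lemma 3.8]{FHM}. The divisibility check in Lemma~\ref{closed}(a) is the one in \cite[Lemma 3.9]{FHM}, and Lemma~\ref{closed}(b) is akin to \cite[Lemma 2.4]{FHM2}. No result of these papers is used in our proofs.

Section~\ref{sec.depth} fixes notation and recalls the standard inequality $\depth R/I\ge\depth R/\ini(I)$, which is needed only for the last assertion of the theorem. Section~\ref{sec.proof} contains the proof of Theorem~\ref{main}. In Section~\ref{sec.ext} we record an extension and two examples.

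\section{Depth and initial ideals}\label{sec.depth}

Let $k$ be any field, $R=k[x_1,\ldots,x_n]$, and $\m=(x_1,\ldots,x_n)$. As in \cite{FHM}, the depth of a finitely generated $R$-module $N$ is $\inf\{d\mid \Ext^d_R(R/\m,N)\ne0\}$. It is at least the length of any $N$-regular sequence in $\m$. Given a term order, $\ini(F)$ denotes the leading monomial of a nonzero polynomial $F$. For an ideal $K$, the monomials in $\ini(K)$ are exactly the $\ini(F)$ with $0\ne F\in K$, and they span $\ini(K)$ over $k$.

The following well-known fact is also used in \cite{FHM} and \cite{SF}.

\begin{proposition}\label{semicont}
For every proper ideal $I\subset R$ and every term order, $\depth R/I\ge \depth R/\ini(I)$.
\end{proposition}

\begin{proof}
For homogeneous $I$ this is \cite[Theorem 3.3.4]{HH}. Since Theorem~\ref{main} allows arbitrary ideals, we recall the usual filtration argument, which needs no grading.

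Put $J=\ini(I)$. One has $\depth N\ge q$ if and only if the Koszul homology $H_p(x_1,\ldots,x_n;N)$ vanishes for all $p>n-q$ \cite[1.2.10(e) and 1.6.17]{BH}. The Koszul complexes of $R/I$ and $R/J$ have a common $k$-basis $Me_A$, where $M\notin J$ is a monomial and $A\subseteq\{1,\ldots,n\}$. Label $Me_A$ by the monomial $M\prod_{a\in A}x_a$. The differential $\partial_J$ preserves labels. The difference $\partial_I-\partial_J$ strictly lowers them, since each monomial of $J$ is congruent modulo $I$ to a combination of smaller monomials outside $J$.

Suppose that $H_p$ vanishes for $R/J$, and let $z\neq 0$ be a $p$-cycle for $\partial_I$. The part of $z$ with largest label is a cycle for $\partial_J$, so it equals $\partial_Jy$ for some $y$ with that label. Then $z-\partial_Iy$ involves only smaller labels. A term order is a well-order, so $z$ is a boundary by induction. Hence $H_p$ vanishes for $R/I$.
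\end{proof}

\section{Constructing regular and initially regular sequences}\label{sec.proof}

We consider one sum of variables at a time and treat all other variables as coefficients.

\begin{setup}\label{setup}
Let $B=\{b_0,\ldots,b_t\}$ be a set of distinct variables of $R$, and let $S$ be the polynomial ring over $k$ in the remaining variables. Write each $F\in R$ as $F=\sum_u F_u\,u$, where $u$ runs over the monomials in $B$ and $F_u\in S$. A pair $(u,b)$, consisting of such a monomial and a variable $b\in B$, is \emph{admissible} if either
\begin{enumerate}[(i)]
\item $b\ne b_0$ and $b\mid u$; or
\item $b=b_0$ and $u=b_0^e$ for some $e\ge0$.
\end{enumerate}
\end{setup}

\begin{definition}\label{def closed}
For an admissible pair $(u,b)$, let $T_{u,b}\colon R\to R$ be the $S$-linear map
$$T_{u,b}(F)=F_{ub}\,u.$$
An ideal $K\subseteq R$ is \emph{$B$-closed} if $T_{u,b}(K)\subseteq K$ for every admissible pair $(u,b)$.
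\end{definition}

Thus $T_{u,b}$ keeps the terms of $F$ whose part in the variables $B$ is exactly $ub$, and divides them by $b$. The first lemma supplies $B$-closed ideals.

\begin{lemma}\label{closed}
In Set-up~\ref{setup}, the following hold.
\begin{enumerate}[\rm(a)]
\item Let $J$ be a monomial ideal. Suppose that no minimal generator of $J$ is divisible by any of $b_1^2,\ldots,b_t^2$, and that each one divisible by $b_0$ is divisible by one of $b_1,\ldots,b_t$. Then $J$ is $B$-closed.
\item If $K$ is $B$-closed and $h\in S$, then $(K,h)$ is $B$-closed.
\item If $K$ is $B$-closed, then so is $\ini(K)$, for every term order.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an admissible pair $(u,b)$ and write $T=T_{u,b}$.

(a) We must show that $uv\in J$ whenever $v\in S$ is a monomial with $ubv\in J$. Let $M$ be a minimal generator of $J$ dividing $ubv$. In case (i), $b^2\nmid M$ and $b\mid u$. In case (ii), none of $b_1,\ldots,b_t$ divides $M$, so neither does $b=b_0$. In both cases $M\mid uv$.

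(b) For $F\in K$ and $G\in R$ we have $T(F+hG)=T(F)+hT(G)\in(K,h)$.

(c) Let $M=\ini(F)$ with $F\in K$, and suppose that $T(M)\ne0$. Then $b\,T(F)$ is a sum of some of the terms of $F$, including the leading one. Hence $T(M)=M/b=\ini(T(F))$, which lies in $\ini(K)$ because $T(F)\in K$.
\end{proof}

The second lemma turns this property into a regular element.

\begin{lemma}\label{regular}
If $K$ is $B$-closed, then $f=b_0+\cdots+b_t$ is a non-zerodivisor on $R/K$.
\end{lemma}

\begin{proof}
Suppose not. Among all $g\notin K$ with $fg\in K$, take one for which the nonempty set $U=\{u\mid g_u\ne0\}$ is smallest. If some $b_j$ with $j\ge1$ divides a member of $U$, let $b=b_j$; otherwise let $b=b_0$. Choose $u\in U$ of highest degree in $b$. Then $(u,b)$ is admissible.

If $ub=u'b'$ with $b'\in B\setminus\{b\}$, then $u'$ has higher degree in $b$ than $u$ does, so $g_{u'}=0$. Therefore $(fg)_{ub}=g_u$, and
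$$g_u\,u=T_{u,b}(fg)\in K.$$
Now $g-g_uu\notin K$ and $f(g-g_uu)\in K$, which contradicts the minimality of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $i$ and take $B=\{b_{i,0},\ldots,b_{i,t_i}\}$, with $b_0=b_{i,0}$. Then $f_1,\ldots,f_{i-1}\in S$. The ideals $I_i$ and $(J,f_1,\ldots,f_{i-1})$ are both obtained from $J$ by repeatedly adjoining an element of $S$ or taking an initial ideal. By Lemma~\ref{closed} both are $B$-closed, and by Lemma~\ref{regular} $f_i$ is a non-zerodivisor modulo each of them. Since $(J,f_1,\ldots,f_q)\subseteq\m$, the sequence is initially regular on $R/I$ and regular on $R/J$. Finally, Proposition~\ref{semicont} gives $\depth R/I\ge\depth R/J\ge q$.
\end{proof}

\section{An extension and examples}\label{sec.ext}

The proof does not use the form of the polynomials adjoined before $f_i$, only that they avoid the variables of $f_i$. This gives the following statement, which may be compared with \cite[Proposition 4.1]{FHM} and \cite[Corollary 2.10]{FHM2}.

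\begin{corollary}\label{append}
Let $J$ and $f_1,\ldots,f_q$ be as in Theorem~\ref{main}, and let $h_1,\ldots,h_\ell\in\m$ be polynomials involving none of the variables $b_{i,j}$. Then $f_1,\ldots,f_q$ is regular on $R/(J,h_1,\ldots,h_\ell)$, and it is initially regular on this ring with respect to arbitrary term orders.
\end{corollary}

\begin{proof}
For each $B=\{b_{i,0},\ldots,b_{i,t_i}\}$, the ideal $(J,h_1,\ldots,h_\ell)$ and its initial ideals are $B$-closed by Lemma~\ref{closed}. Now argue as in the proof of Theorem~\ref{main}.
\end{proof}

The first example is taken from \cite[Example 2.3]{FHM2}, where it illustrates the failure of separation.

\begin{example}
Let $I=(x_1x_3x_4,\ x_1^2x_3x_7,\ x_2x_5x_7,\ x_2x_6)\subset k[x_1,\ldots,x_7]$. The forms $f_1=x_1+x_3$ and $f_2=x_2+x_6+x_7$ satisfy (1) and (2), with $b_{1,0}=x_1$ and $b_{2,0}=x_2$. They are not separated, since $x_1x_7$ divides a minimal generator. By Theorem~\ref{main} they nevertheless form a regular sequence on $R/I$.
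\end{example}

The second example shows that regularity on $R/J$ cannot be replaced by regularity on $R/I$.

\begin{example}
Let $I=(xy+y^2)\subset k[x,y]$, with $x>y$. Then $J=(xy)$, and Theorem~\ref{main} applies to $f_1=x+y$. However, $yf_1\in I$ and $y\notin I$, so $f_1$ is a zerodivisor on $R/I$.
\end{example}

\end{document}
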